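\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbf Z}
\newcommand\N{\mathbf N}
\newcommand\C{\mathbf C}
\newcommand\F{\mathbf F}
\newcommand\BM{\mathbf M}
\newcommand\BV{\mathbf V}
\newcommand\M{\mathfrak M}
\newcommand\CV{\mathcal V}
\newcommand\s{\sigma}
\newcommand\ve{\varepsilon}
\newcommand\ul{\underline}
\newcommand\wh{\widehat}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Br{\operatorname{Br}}
\newcommand\St{\operatorname{St}}
\newcommand\Stab{\operatorname{Stab}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.} }
\newcommand\remarks{\par\medskip\noindent\refstepcounter{thm}\textbf{Remarks \thethm.} }

\begin{document}
\title[Diagram automorphisms and quiver varieties]
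{Diagram automorphisms and Maulik--Okounkov $R$-matrices for quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite graph, and $\M$ a Nakajima quiver variety of $\Gamma$.
We show that the integral cohomology of $\M$ is a direct summand of a permutation
module for any group of diagram automorphisms, admissible or not, and we
compute its graded character. Let $P$ be a $p$-group of automorphisms acting freely
on the vertices. We prove that the Brauer quotient of the equivariant cohomology
ring of $\M$ is a Frobenius twist of the corresponding ring for $\Gamma/P$,
and that this isomorphism matches the stable envelopes and the $R$-matrices.
For the rotation of a cyclic quiver of prime power order, where the folding of $\mathbf U_q^-$
degenerates, one obtains the instanton $R$-matrix.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
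\end{center}
\par\medskip
Let $\mathbf U_q^-$ be the negative half of the quantum group of a graph $\Gamma$,
and $\s$ an automorphism of $\Gamma$. If $\s$ is admissible, the $\s$-fixed elements of the
canonical basis parametrize the canonical basis of a folded quantum group (Lusztig [L]).
For $\s$ of prime power order, Shoji--Zhou [SZ] and Ma--Shoji--Zhou [MSZ1] explained
this by an isomorphism of algebras. Modulo $p$, the folded algebra is the Brauer quotient of $\mathbf U_q^-$,
that is, the algebra of invariants divided by the ideal of orbit sums.
In [MSZ2] this was extended to most non-admissible automorphisms of finite and affine
diagrams, and KLR algebras are treated in [MSZ3]. It is also observed in [MSZ2, Remark 1.9] that the
theorem fails for the rotation of a cyclic quiver, which fixes no canonical basis element of
non-zero weight.
\par
The Kac--Moody algebra is only a small part of the symmetry attached to $\Gamma$.
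It acts on the top cohomology of the Nakajima quiver varieties. The whole equivariant
cohomology carries the $R$-matrix and the Yangian of Maulik--Okounkov [MO], whose Lie algebra has the Kac polynomials
as graded root multiplicities ([BD], [SV]). In this paper we fold this larger structure.
There are three results, valid for all finite graphs and with no admissibility assumption.
\par
First, the integral cohomology of a quiver variety is a summand of a permutation module
for the group of diagram automorphisms (Theorem 1.6). This is the substitute for the canonical basis.
Second, the graded trace of an automorphism of any order is given by a closed formula (Theorem 1.9).
Its top degree part is the twining character of an integrable module, known from [FSS].
Third, the Brauer quotient by a $p$-group $P$ inherits a solution of the Yang--Baxter equation.
If $P$ acts freely on the vertices, we identify the quotient ring, its stable envelopes and its $R$-matrix
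with those of the graph $\Gamma/P$ (Theorem 2.5). This is our main theorem.
\par
The graph $\Gamma/P$ may have loops, and also half-edges, which come from edges reversed by $P$.
We therefore use quiver varieties with arbitrary non-zero coefficients in the defining relation.
They need not be symplectic. Each of the fixed loci which occur in the proof is a variety of this kind,
and their cohomology does not depend on the coefficients. The cyclic quiver folds to the Jordan quiver,
whose quiver varieties have no cohomology in the middle degree. This accounts for the failure found in [MSZ2].
\par
The results fall short of a complete analogue of [MSZ1] in two respects. If $P$ does not act freely on the vertices,
we construct the folded $R$-matrix, but do not identify it with an independently defined one.
And for the Yangians themselves we obtain a subquotient (Corollary 2.7), not an isomorphism.
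\par
Several ideas are borrowed. Fixed loci of admissible automorphisms of quiver varieties were studied by Henderson--Licata [HL].
Theorem 1.6 is an equivariant form of the decomposition of the diagonal of Ellingsrud--Str\o mme [ES] and
Nakajima [N2]. For $\s=1$ and graphs without half-edges, Theorem 1.9 is Hausel's formula [Ha], whose denominator is Hua's series [Hu].
We follow Hausel's use of the Fourier transform, combined with a Harder--Narasimhan argument as in [Mo].
The filtration in Lemma 5.3 goes back to Puppe (see [AP]). The use of Smith theory, and of Steenrod's construction
to produce a Frobenius twist, is inspired by Treumann [T] and Lonergan [Lo].
A different folding, concerning shuffle algebras and twisted $q$-characters, is studied in [NW].

\section{Diagram automorphisms and quiver varieties}

\para
A graph $\Gamma$ consists of finite sets $I$ and $H$, two maps $h\mapsto h'$, $h\mapsto h''$ from $H$ to $I$,
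and an involution $h\mapsto\bar h$ of $H$ with $(\bar h)'=h''$. An element with $\bar h=h$ is called a half-edge.
We call $\Gamma$ ordinary if it has no half-edges. Loops and multiple edges are always allowed.
For $v,w\in\Z^I$, set
\[
v\cdot w=\sum_iv_iw_i,\qquad (v,w)=2v\cdot w-\sum_{h\in H}v_{h'}w_{h''}.
\]
An automorphism of $\Gamma$ is a pair of permutations of $I$ and $H$ compatible with the three maps.
If a group $G$ of automorphisms acts freely on $I$, it acts freely on $H$, and
$\ul\Gamma=\Gamma/G=(I/G,H/G)$ is a graph. We underline the objects attached to $\ul\Gamma$.

\para
Let $v,w\in\N^I$, $V_i=\C^{v_i}$, $W_i=\C^{w_i}$, and $G_V=\prod_iGL(V_i)$. We write $\Hom_I$ for graded maps, and
$E(V^1,V^2)=\bigoplus_h\Hom(V^1_{h'},V^2_{h''})$. Set
\[
\BM=E(V,V)\oplus\Hom_I(W,V)\oplus\Hom_I(V,W).
\]
For a function $\ve:H\to\C^*$, define $\mu:\BM\to\Hom_I(V,V)$ by
\begin{equation*}\tag{1.2.1}
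\mu(x,a,b)_i=\sum_{h''=i}\ve(h)x_hx_{\bar h}+a_ib_i.
\end{equation*}
A point $y=(x,a,b)$ is stable if $a(W)$ generates $V$ under the $x_h$. The group $G_V$ acts freely on the
stable points. By [K] the quotient
\[
\M_\ve=\M_\ve(v,w)=\mu^{-1}(0)^{\mathrm{st}}/G_V
\]
is projective over the affine quotient of $\mu^{-1}(0)$. It carries tautological bundles $\CV_i$, and
$\bigotimes_i\det\CV_i$ is ample. If $\Gamma$ is ordinary and $\ve(h)=-\ve(\bar h)=\pm1$, this is Nakajima's quiver variety [N1].
We write $\M$ for $\M_\ve$ with $\ve\equiv1$.

\para
Let $y^1,y^2$ be two solutions of $\mu=0$, on the spaces $(V^1,W^1)$ and $(V^2,W^2)$. As in [N1], consider
\[
\Hom_I(V^1,V^2)\xrightarrow{d_0}
\begin{matrix}E(V^1,V^2)\oplus\Hom_I(W^1,V^2)\\ {}\oplus\Hom_I(V^1,W^2)\end{matrix}
\xrightarrow{d_1}\Hom_I(V^1,V^2),
\]
where
\begin{align*}
d_0(\xi)&=(\xi x^1-x^2\xi,\ \xi a^1,\ -b^2\xi),\\
d_1(X,A,B)_i&=\sum_{h''=i}\ve(h)(x^2_hX_{\bar h}+X_hx^1_{\bar h})+A_ib^1_i+a^2_iB_i.
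\end{align*}
We have $d_1d_0(\xi)=\xi\mu(y^1)-\mu(y^2)\xi=0$. We denote this complex by $C(y^1,y^2)$.

\begin{lem}
If $y^1$ is stable, $d_0$ is injective. If $y^2$ is stable, $d_1$ is surjective.
Hence the $\M_\ve$ form a smooth family over $(\C^*)^H$, of relative dimension
$D(v,w)=2v\cdot w-(v,v)$, and $T_y\M_\ve$ is the cohomology of $C(y,y)$.
\end{lem}

\begin{proof}
If $d_0\xi=0$, then $\ker\xi$ is $x^1$-stable and contains $a^1(W^1)$.
If $\zeta\in\Hom_I(V^2,V^1)$ is orthogonal to the image of $d_1$ for the trace pairing, then
$\zeta a^2=0$ and $\ve(h)\zeta x^2_h+\ve(\bar h)x^1_h\zeta=0$ for all $h$.
So $\ker\zeta$ is $x^2$-stable and contains $a^2(W^2)$. For $y^1=y^2$, the maps $d_0$ and $d_1$ are the
differentials of the action and of $\mu$.
\end{proof}

\para
Let $T$ be a torus, possibly trivial, with characters $\hbar$ and $t_h$ such that $t_h+t_{\bar h}=\hbar$.
Assume that each $W_i$ is a $T$-module. We let $T$ act on $\BM$ through its action on $W$, twisted by $t_h$ on $x_h$
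and by $\hbar$ on $b$. Then $T$ acts on $\M_\ve$. Cohomology has coefficients in $\Z$ unless others are indicated.
Set $S=H_T^*(\mathrm{pt})$ and $\Lambda=S[c_{i,k}\mid 1\le k\le v_i]$. Let
\[
\kappa:\Lambda\to H_T^*(\M_\ve),\qquad c_{i,k}\mapsto c_k(\CV_i).
\]
Whenever a group $G$ of automorphisms of $\Gamma$ is given, we assume that $v$, the $t_h$ and the $T$-modules $W_i$
are constant on $G$-orbits. Then $G\times T$ acts on $\M$, with $G$ permuting the components of $(x,a,b)$.
A $\Z G$-module is called invertible if it is a direct summand of a permutation module of finite rank.

\begin{thm}
The cohomology of $\M$ vanishes in odd degrees, and each $H^{2k}(\M)$ is an invertible $\Z G$-module.
There is a $G$-equivariant isomorphism of graded $S$-modules $H_T^*(\M)\simeq S\otimes H^*(\M)$.
\end{thm}

\begin{prop}
{\rm(i)} The groups $H_T^*(\M_\ve)$ form a local system on $(\C^*)^H$.
The kernels of $\kappa$ and of $\kappa\otimes\F_p$ do not depend on $\ve$.
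\par
{\rm(ii)} If $\Gamma$ is ordinary, $\kappa$ is surjective. For any $\Gamma$, $\kappa\otimes\F_2$ is surjective.
\end{prop}

Both are proved in Section 3. For ordinary $\Gamma$, they identify $H_T^*(\M)$ canonically with the cohomology of
Nakajima's variety. The action of $G$ is $c_k(\CV_i)\mapsto c_k(\CV_{gi})$, so it agrees with the one induced by the usual diagram automorphisms
of that variety.

\para
Let $\s$ be any automorphism of $\Gamma$. Set
\[
t_\s(v,w;q)=\sum_k\Tr\bigl(\s,H^{2k}(\M(v,w))\bigr)q^k.
\]
Put $(q)_m=(1-q)\cdots(1-q^m)$, and define
\begin{equation*}\tag{1.8.1}
\mathcal H_\s(w)=\sum_{\lambda}
\frac{q^{\frac12\sum_k(\lambda_k,\lambda_k)-w\cdot\lambda_1}}
{\prod_\eta\prod_{k\ge1}(q^{|\eta|})_{\lambda_{k,\eta}-\lambda_{k+1,\eta}}}\ z^{\lambda_1+\lambda_2+\cdots}.
\end{equation*}
Here $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ runs over the sequences of $\s$-invariant vectors in $\N^I$ which are eventually zero,
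$\eta$ runs over the $\s$-orbits in $I$, and $\lambda_{k,\eta}$ is the value of $\lambda_k$ on $\eta$.
The next formula is proved in Section 4.

\begin{thm}
Summing over the $\s$-invariant vectors $v$, we have
\[
\sum_vq^{-D(v,w)/2}\,t_\s(v,w;q)\,z^v=\mathcal H_\s(w)/\mathcal H_\s(0).
\]
\end{thm}

\begin{cor}
Assume that $\langle\s\rangle$ has order $n$ and acts freely on $I$. Then
\[
t_\s(v,w;q)=\sum_k\operatorname{rank}H^{2k}(\ul\M)\,q^{nk}.
\]
\end{cor}

\begin{proof}
On invariant vectors, both bilinear forms in 1.1 are $n$ times those of $\ul\Gamma$.
Compare Theorem 1.9 for $(\Gamma,\s)$ and for $(\ul\Gamma,1)$.
\end{proof}

\remarks
(i) Assume that $\Gamma$ is ordinary and has no loops. Then $H^{D(v,w)}(\M)$ has a basis indexed by a weight set of the crystal
of highest weight $w$ ([N1], [Sa]). So the coefficient of $q^0$ in Theorem 1.9 counts the $\s$-fixed
canonical basis elements of that integrable module.
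\par
(ii) The following non-admissible automorphisms from [MSZ2, 1.7] act freely on $I$.
\par\medskip
\begin{center}
\begin{tabular}{lcl}
$\Gamma$ & order & $\ul\Gamma$\\ \hline
$A_{2n}$ & 2 & $A_n$ with a half-edge at one end\\
$D_{2n+1}^{(1)}$ & 2 & $D_{n+1}$ with a half-edge at the end of the long arm\\
$A_{2n+1}^{(1)}$ & 2 & $A_{n+1}$ with a half-edge at each end\\
$A_{n-1}^{(1)}$ & $n$ & one vertex with one loop
\end{tabular}
\end{center}
\par\medskip\noindent
In the last case take $w=(1,\dots,1)$ and $v=(k,\dots,k)$. The Nakajima variety of $\ul\Gamma$ is the Hilbert scheme of $k$ points in $\C^2$. Hence
$t_\s=\sum_{\nu\vdash k}q^{n(k-\ell(\nu))}$. For $k>0$ this has degree less than $D/2=nk$, in agreement with [MSZ2, Remark 1.9].

\section{The algebra $\BV$}

\para
Let $p$ be a prime and $P$ a finite $p$-group. For a $\Z P$-module $M$, put $\bar M=M/pM$. Its Brauer quotient is
\[
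\Br M=\Br_PM=\bar M^P\Big/\sum_{K\subsetneq P}\operatorname{tr}_K^P(\bar M^K).
\]
We use the following standard facts (see [Br]). A summand of a permutation module over $\Z_pP$ or $\F_pP$ is again a permutation module.
If $B$ is a $P$-stable basis of $\bar M$, then $B^P$ gives a basis of $\Br M$. Hence on such modules $\Br$ commutes with tensor products,
and $\Br_P=\Br_{P/K}\Br_K$ for a normal subgroup $K$.
\par
Let $P$ act on $\Gamma$. We define the graded $\bar S$-algebra
\[
\BV(v,w)=\Br H_T^*(\M(v,w)),
\]
and set $\BV(w)=\bigoplus_v\BV(v,w)$, where $v$ runs over the $P$-invariant vectors. Thus $\BV(w)$ is the Brauer quotient of
$H(w)=\bigoplus_{v\in\N^I}H_T^*(\M(v,w))$.

\para
We recall stable envelopes, in a form which makes sense for every $\ve$. Let $W=W'\oplus W''$, and let $A=\C^*$ act by scalars on $W''$.
Write $H^*_{T\times A}(\mathrm{pt})=S[u]$. Then $\M^A$ is the disjoint union of the varieties
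\[
F=\M(v',w')\times\M(v'',w''),\qquad v'+v''=v.
\]
The normal bundle of $F$ is the sum of the cohomology bundles of $C(y',y'')$ and $C(y'',y')$. These have the same rank $r_F$, and opposite $A$-weights $\pm1$.
\par
Fix a sign $\pm$, and let $Z$ be the set of points having a limit under $s\in A$ as $s^{\pm1}\to0$.
It is closed, because $\M$ is projective over an affine variety. Let $e_F\in H_T^*(F)[u]$ be the Euler class of the repelling half of the
normal bundle, multiplied by the sign that makes it monic in $u$. Set $M=H^*_{T\times A}(\M,\M-Z)$.
\par
The $A$-weight of the ample bundle on $F$ is determined by $\sum_iv''_i$. So $Z$ has a filtration by closed subsets whose strata are
unions of affine bundles over the $F$ with a given value of this sum. By the Thom isomorphism and Theorem 1.6, we obtain the following.
\par\medskip\noindent
(2.2.1) $M$ has a finite filtration with quotients $\bigoplus_FH_T^*(F)[u]$, one for each stratum.
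On a given step, the restriction to a variety $F$ of that stratum is $e_F$ times the $F$-component in the quotient.
The restriction to the varieties of the later strata is zero.
\par\medskip
In particular, an element $m\in M$ with $\deg_u(m|_F)<r_F$ for all $F$ is zero. For $\gamma\in H_T^*(F)$, successive Euclidean divisions
now give a unique $m\in M$ such that
\begin{equation*}\tag{2.2.2}
m|_F=e_F\gamma,\qquad \deg_u(m|_{F'})<r_{F'}\quad\text{for }F'\ne F.
\end{equation*}
We set $\Stab_\pm(\gamma)=m$, and extend this map $S[u]$-linearly. By (2.2.1), $M$ embeds in $H^*_{T\times A}(\M)$.

\para
Composed with restriction to $\M^A$, the maps $\Stab_\pm$ become invertible once the monic polynomials in $S[u]$ are inverted. Set
\[
R(u)=\Stab_-^{-1}\circ\Stab_+.
\]
It acts on $H(w')\otimes_SH(w'')$, and has an expansion $1+O(u^{-1})$ with integral coefficients. By uniqueness it commutes with $P$.
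\par
Assume that $\Gamma$ is ordinary. The modules $M$ also form a local system in $\ve$ (see 3.4), so $\Stab_\pm$ does not depend on $\ve$.
For Nakajima's $\ve$, the conditions (2.2.2) are satisfied by the stable envelope of [MO, Chapter 3], up to a sign for each $F$.
These signs are read off from an orientation of $\Gamma$, and with them $R$ satisfies the Yang--Baxter equation ([MO, Chapter 4]).
\par
The signs do not affect what follows. They disappear for $p=2$. For odd $p$, we use a $P$-stable orientation, and the signs are then $P$-invariant.
If moreover $P$ acts freely on $I$, they agree for $F$ and $\ul F$, since the ranks which define them differ by the odd factor $|P|$.

\begin{prop}
Let $\Gamma$ be ordinary, and $P$ any $p$-group of automorphisms. Then $\BV(v,w)$ is a free $\bar S$-module,
of graded rank $t_\s(v,w;q)$ if $P=\langle\s\rangle$. The Maulik--Okounkov $R$-matrices induce operators $\Br R(u)$ on
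$\BV(w')\otimes\BV(w'')$ which satisfy the Yang--Baxter equation.
\end{prop}

\begin{proof}
By Theorem 1.6 and 2.1, $H^{2k}(\M)\otimes\Z_p$ has a $P$-stable basis, and the trace of $\s$ is the number of its fixed elements.
This gives the first assertion. The second follows since $\Br$ is a functor commuting with tensor products.
\end{proof}

In particular, the polynomials $t_\s$ have non-negative coefficients when $\s$ has prime power order. Our main result is the following.

\begin{thm}
Let $\Gamma$ be an ordinary graph, and $P$ a $p$-group of automorphisms, of order $n$, acting freely on $I$.
\par
{\rm(i)} There is a unique ring homomorphism $\Phi:H_T^*(\ul\M,\F_p)\to\BV(v,w)$ such that
\[
\Phi(c_k(\ul\CV_\eta))=\prod_{i\in\eta}c_k(\CV_i)\quad(\eta\in\ul I),\qquad \Phi(s)=s^n\quad(s\in\bar S).
\]
After extension of scalars along $\bar S\to\bar S$, $s\mapsto s^n$, it gives an isomorphism
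\[
\bar S\otimes_{\bar S}H_T^*(\ul\M,\F_p)\simeq\BV(v,w).
\]
\par
{\rm(ii)} For the torus $T\times A$, we have $\Phi\circ\ul\Stab_\pm=\Br(\Stab_\pm)\circ(\Phi\otimes\Phi)$.
Hence $\Phi\otimes\Phi$ carries $\ul R(u^n)$ to $\Br R(u)$.
\end{thm}

\para
Part (i) is proved in Section 5, and part (ii) in Section 6. Here we note a consequence.
Following [MO], let $Y(\Gamma)$ be the Yangian modulo $p$. By this we mean the $\bar S$-algebra of operators on $\prod_{W''}H(w'')\otimes\F_p$
generated by the coefficients in $u^{-1}$ of the matrix elements of all $R(u)$ with respect to the first tensor factor.

\begin{cor}
Under the assumptions of Theorem 2.5, the image of $Y(\Gamma)^P$ in $\prod\End\BV(w'')$ contains the algebra $Y(\ul\Gamma)$, acting through $\Phi$.
Thus the ring $Y(\ul\Gamma)$ is a subquotient of $Y(\Gamma)^P$.
\end{cor}

\begin{proof}
Choose a $P$-stable $\bar S$-basis of $H(w')\otimes\F_p$. The matrix element of $R(u)$ between two fixed basis vectors is $P$-invariant,
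and induces the corresponding matrix element of $\Br R(u)$. Now apply Theorem 2.5 (ii).
\end{proof}

\section{The proofs of Theorem 1.6 and Proposition 1.7}

\para
For a permutation module $M$ we have $H^1(G,M)=0$ by Shapiro's lemma. Since $\Hom_\Z$ of two permutation modules is a permutation module, we see that
\par\medskip\noindent
(3.1.1) every extension of invertible modules splits, and the dual of an invertible module is invertible.

\para
Let $\C^*$ act on $\M$ by scalar multiplication on $\BM$. It contracts the affine quotient to a point.
So every point has a limit at $0$, and the fixed locus $X$ is smooth and projective.
On $X$ each $\CV_i$ is a sum of weight bundles $\CV_{i,m}$. Write $X=\bigsqcup X_{\mathbf v}$ according to their ranks $\mathbf v=(v_{i,m})$.
Let $\Lambda_{\mathbf v}$ be the polynomial ring over $\Z$ on symbols for their Chern classes. Then $L=\bigoplus\Lambda_{\mathbf v}$ is a graded permutation
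module, with a $G$-map $\rho:L\to H^*(X)$. We show that $\rho$ has a $G$-equivariant section.
\par
By Lemma 1.4, the cohomology of $C(y^1,y^2)$ is a vector bundle $\mathcal C$ on $\M\times\M$. It has the section $s=(0,a^2,-b^1)$.
This section vanishes exactly when there is $\xi$ with $\xi x^1=x^2\xi$, $\xi a^1=a^2$ and $b^2\xi=b^1$.
Such a $\xi$ is surjective by stability, so the zero set is the diagonal. The vanishing is transversal, since $s-d_0(1)=y^2-y^1$.
\par
The maps $d_0,d_1,s$ are homogeneous, so $\mathcal C$ has a $\C^*$-structure for which $s$ is invariant.
On $X_{\mathbf v}\times X_{\mathbf v}$, it follows that $s$ is a transversal section of the weight zero part $\mathcal C_0$, with the diagonal as its zero set.
Hence the class of the diagonal is the top Chern class of $\mathcal C_0$. The three terms of the complex express this class by a universal polynomial
$\delta_{\mathbf v}\in\Lambda_{\mathbf v}\otimes\Lambda_{\mathbf v}$. The element $\sum_{\mathbf v}\delta_{\mathbf v}=\sum\delta'\otimes\delta''$ is $G$-invariant. Therefore
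\[
\gamma\mapsto\sum\delta'\int_X\rho(\delta'')\gamma
\]
is the required section. So $H^*(X)$ is even and invertible.

\para
By Bia\l ynicki-Birula's theorem, $\M$ is a disjoint union of affine bundles over the $X_{\mathbf v}$. The weight of the ample bundle
orders them into a $G$-stable filtration by closed subsets. By 3.2, the long exact sequences for $H_c^*$ break into short ones.
By (3.1.1), $H_c^*(\M)$ is even and invertible. By Poincar\'e duality, so is $H^*(\M)$.
\par
It follows that $H_T^*(\M)$ is free over $S$. The kernel of $H_T^k(\M)\to H^k(\M)$ is filtered by the invertible modules $S^j\otimes H^{k-j}(\M)$ with $j>0$.
So this surjection splits $G$-equivariantly. Theorem 1.6 is proved.

\para
We prove Proposition 1.7 (i). Let $\pi$ be the family of the $\M_\ve$ over $(\C^*)^H$. Its $\C^*$-fixed locus is smooth and projective over the base,
and the total space is filtered by affine bundles over the components of this locus. Hence the sheaves $R^k\pi_!\Z$ are locally constant.
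As $\pi$ is smooth, duality shows that the $R^k\pi_*\Z$ are locally constant with stalks $H^k(\M_\ve)$.
The equivariant statement follows by using finite approximations of $BT$.
\par
The family of the sets $Z$ in 2.2 is filtered by affine bundles over families of products of quiver varieties. So the same argument applies to $M$ and to
its map into $H^*_{T\times A}(\M_\ve)$. The elements of $\Lambda$ give flat sections, and the base is connected.
This proves (i), and also the following fact.
\par\medskip\noindent
(3.4.1) The kernel of $\bar\Lambda[u]\to H^*_{T\times A}(\M_\ve-Z,\F_p)$ does not depend on $\ve$.

\para
We prove Proposition 1.7 (ii). By the graded Nakayama lemma we may take $T=1$. McGerty and Nevins [MN] proved that the integral cohomology
ring of a smooth Nakajima quiver variety is generated by the Chern classes of the tautological bundles. With (i), this settles the ordinary case.
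\par
In general, let $\Gamma^+$ be obtained from $\Gamma$ by adding a second half-edge $\tilde h$ beside each half-edge $h$. We have
\[
x_h^2+x_{\tilde h}^2=\tfrac12(x_+x_-+x_-x_+),\qquad x_\pm=x_h\pm\sqrt{-1}\,x_{\tilde h}.
\]
So the quiver variety $\M^+$ of $\Gamma^+$ is a variety $\M_\ve$ for an ordinary graph. Let $\iota$ be the involution of $\M^+$ that changes the signs of the $x_{\tilde h}$.
Then $\M$ is the open and closed part of its fixed locus on which $\iota$ acts trivially on the $\CV_i$.
By the Leray--Hirsch theorem, $H^*_{\langle\iota\rangle}(\M^+,\F_2)$ is generated over $H^*_{\langle\iota\rangle}(\mathrm{pt},\F_2)=\F_2[\theta]$ by equivariant Chern classes.
By the localization theorem, $H^*(\M,\F_2)[\theta^{\pm1}]$ is generated over $\F_2[\theta^{\pm1}]$ by the classes $c_k(\CV_i)$. The proposition is proved.

\section{The proof of Theorem 1.9}

\para
The variety $\M$ and the action of $\s$ are defined over $\Z$. Let $Q$ be a power of a large prime, and work over $\bar\F_Q$.
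Let $\phi$ be the composite of $\s$ and the $Q$-Frobenius map. By generic base change the cohomology is the same as over $\C$, as a module for $\s$.
By the arguments of 3.2 and 3.3, all eigenvalues of the $Q$-Frobenius map on $H_c^{2k}$ equal $Q^k$. Put $q=Q^{-1}$. The trace formula gives
\begin{equation*}\tag{4.1.1}
Q^{-D/2}|\M^\phi|=q^{-D/2}t_\s(v,w;q).
\end{equation*}
Each coefficient in Theorem 1.9 is a rational function of $q^{1/2}$. So it suffices to prove the formula for infinitely many $Q$, with the left side of (4.1.1) in place of the right side.
Set
\[
Z_w=\sum_vQ^{-D(v,w)/2}\,\frac{|\mu^{-1}(0)^\phi|}{|G_V^\phi|}\,z^v,
\]
where no stability condition is imposed. We compute $Z_w$ in two ways.

\para
For $y\in\mu^{-1}(0)^\phi$, let $V'$ be the subspace generated by $a(W)$. Then $y$ gives a stable solution $y'$ on $(V',W)$, and
a solution $y''$ on $(V/V',0)$. Choose a $\phi$-stable complement of $V'$. Given $y'$ and $y''$, the remaining components of $y$ range over
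the kernel of $d_1$ in $C(y'',y')$. By Lemma 1.4 this kernel has dimension
\[
w\cdot v''-(v',v'')+v'\cdot v''.
\]
The unipotent radical of the stabilizer of $V'$ has $Q^{v'\cdot v''}$ rational points. Moreover
\[
\tfrac12\bigl(D(v,w)-D(v',w)-D(v'',0)\bigr)=w\cdot v''-(v',v'').
\]
Using Lang's theorem, we obtain
\begin{equation*}\tag{4.2.1}
Z_w=Z_0\cdot\sum_vQ^{-D(v,w)/2}|\M(v,w)^\phi|\,z^v.
\end{equation*}

\para
Let $\psi$ be a non-trivial additive character of $\F_Q$. For $\xi\in\Hom_I(V,V)^\phi$, consider the quadratic form $f_\xi(y)=\Tr(\xi\mu(y))$, and set
\[
g_w(\xi)=Q^{-\dim\BM/2}\sum_{y\in\BM^\phi}\psi(f_\xi(y)).
\]
Since $D=\dim\BM-2\dim G_V$, orthogonality of characters gives
\[
Z_w=\sum_v|G_V^\phi|^{-1}\sum_\xi g_w(\xi)\,z^v.
\]
The radical of $f_\xi$ is defined by $\xi x+x\xi=0$, $\xi a=0$, $b\xi=0$.
\par
Write $V=V_0\oplus V_1$ and $\xi=\xi_0\oplus\xi_1$, with $\xi_0$ nilpotent and $\xi_1$ invertible. The spaces
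$E(V_0,V_1)\oplus E(V_1,V_0)$ and $\Hom_I(W,V_1)\oplus\Hom_I(V_1,W)$ are non-degenerate hyperbolic orthogonal summands for $f_\xi$.
Hence $g_w(\xi)=g_w(\xi_0)g_0(\xi_1)$. Let $Z_w^{\mathrm{nil}}$ be the part of $Z_w$ coming from nilpotent $\xi$.
Then $Z_w$ is $Z_w^{\mathrm{nil}}$ times a series that does not depend on $w$, so
\begin{equation*}\tag{4.3.1}
Z_w/Z_0=Z_w^{\mathrm{nil}}/Z_0^{\mathrm{nil}}.
\end{equation*}

\para
The nilpotent $G_V^\phi$-orbits correspond to the sequences $\lambda$ in 1.8, by $\lambda_{k,i}=\dim(\ker\xi_i^k/\ker\xi_i^{k-1})$.
We may take each $\xi_i$ in Jordan form, the same for all $i$ in a $\s$-orbit. Since $G_V^\phi=\prod_\eta GL_{v_\eta}(\F_{Q^{|\eta|}})$, the centralizer of $\xi$ has order
\begin{equation*}\tag{4.4.1}
Q^{\sum_k\lambda_k\cdot\lambda_k}\prod_{\eta,k}(q^{|\eta|})_{\lambda_{k,\eta}-\lambda_{k+1,\eta}}.
\end{equation*}
\par
If a power of $\s$ reverses an edge, no orientation is $\s$-stable, and the sign of the Gauss sum $g_w(\xi)$ has to be determined.
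Grade $V$ so that $\xi$ has degree $2$, and a Jordan block of size $k$ has degrees $1-k,3-k,\dots,k-1$. This gives a $\phi$-stable grading of $E=E(V,V)$.
Set
\begin{align*}
L&=E_{\ge0}\oplus\bigl(E_{-1}\cap E(V_{\mathrm{even}},V_{\mathrm{odd}})\bigr)\oplus\Hom_I(W,V),\\
L'&=E_{\le-2}\oplus\bigl(E_{-1}\cap E(V_{\mathrm{odd}},V_{\mathrm{even}})\bigr)\oplus\Hom_I(V,W).
\end{align*}
For homogeneous $x,x'$, the trace of $\xi xx'$ vanishes unless their degrees add up to $-2$. If both lie in $L$, or both in $L'$, this forces
both degrees to be $-1$, and then $xx'=0$ by parity. So $L$ and $L'$ are complementary $\phi$-stable isotropic subspaces.
Hence $g_w(\xi)=Q^{r/2}$, where
\[
r=\sum_k\sum_{h\in H}\lambda_{k,h'}\lambda_{k,h''}+2w\cdot\lambda_1
\]
is the dimension of the radical. Dividing by (4.4.1), we find $Z_w^{\mathrm{nil}}=\mathcal H_\s(w)$.
With (4.2.1) and (4.3.1), this proves Theorem 1.9.

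\section{The isomorphism $\Phi$}

\para
We prove Theorem 2.5 under a weaker assumption, allowing $\Gamma$ to have half-edges when $p=2$. This assumption passes to quotient graphs.
Let $K\subset P$ be a normal subgroup of order $p$. The map $\Phi$ for $K$ is $P/K$-equivariant, by the formulas that define it, and $P/K$ acts freely on $I/K$.
Since $\Br_P=\Br_{P/K}\Br_K$, both parts of the theorem follow by induction from the case $|P|=p$.
In this section and the next, we assume that $P=\langle\s\rangle$ has order $p$.

\para
Let $\beta$ be a generator of $H^2(BP,\Z)$. For a $P\times T$-space or pair $Y$, set
\[
\wh H(Y)=\varinjlim\bigl(H^0_{P\times T}(Y)\xrightarrow{\beta}H^2_{P\times T}(Y)\xrightarrow{\beta}\cdots\bigr).
\]
Let $\mathcal F_k$ be the image of $H^{2k}_{P\times T}(Y)$. Then $\wh H(Y)$ is a filtered module over $\wh H(\mathrm{pt})=\bar S$.
A character $(j,\chi)$ of $P\times T$, with $j\in\F_p$, has Euler class $j+\chi\in\bar S$.

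\begin{lem}
Assume that $H_T^*(Y)$ is even, and invertible in each degree. Then forgetting $P$ induces an isomorphism
$\mathcal F_k/\mathcal F_{k-1}\simeq\Br H_T^{2k}(Y)$.
\end{lem}

\begin{proof}
For an invertible module $M$, we have $H^{\mathrm{odd}}(P,M)=0$ and $H^{2j}(P,M)=\beta^j\Br M$ for $j>0$.
Multiplication by $\beta$ on $H^0(P,M)$ is the projection $M^P\to\Br M$. These facts need only be checked for $\Z$ and $\Z P$.
So the spectral sequence $H^r(P,H_T^s(Y))\Rightarrow H^{r+s}_{P\times T}(Y)$ degenerates by parity, and $\beta$ maps each column onto the next even one.
The lemma follows.
\end{proof}

\begin{lem}
{\rm(i)} Let $U\subset\M$ be an open $P\times T$-stable subset. An element of $\wh H(U)$ is zero if its restriction to $U^g$ is zero for
every $g=\s t$ with $t\in T$, $t^p=1$.
\par
{\rm(ii)} The restriction $\wh H(\M)\to\wh H(\M^\s)$ is injective. It is bijective if $T=1$.
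\end{lem}

\begin{proof}
The localization theorem ([AP, Chapter 3]) says the following. After the Euler classes of a set of characters are inverted,
restriction is an isomorphism to the set of points on whose stabilizer none of these characters is trivial.
\par
Let $\mathfrak m$ be a maximal ideal of $\bar S$. The characters $(j,\chi)$ with $j+\chi\in\mathfrak m$ form a subgroup $L$.
It contains all multiples of $p$, and does not contain $(1,0)$. So there is a homomorphism from the character group to $\F_p$ which vanishes on $L$ and takes the value $1$ at $(1,0)$.
This gives an element $g=\s t$ with $t^p=1$ on which $L$ is trivial.
Invert the characters outside $L$. The set in the localization theorem is then contained in $U^g$.
So the annihilator of the element in (i) is not contained in $\mathfrak m$. As $\mathfrak m$ is arbitrary, (i) follows.
\par
For the augmentation ideal $\mathfrak m$, the set in question is $\M^\s$. By Lemma 5.3 and Theorem 1.6, $\wh H(\M)$ is free over $\bar S$. This gives (ii).
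\end{proof}

\begin{lem}
For $g$ as in Lemma 5.4, there is a function $\ve:\ul H\to\C^*$ such that $\M^g\simeq\ul\M_\ve$ as $T$-varieties. For $g=\s$ we have $\M^\s=\ul\M$, and
\begin{equation*}\tag{5.5.1}
[T\M|_{\ul\M}]=[T\ul\M\otimes\C P]\quad\text{in }K_{P\times T}(\ul\M).
\end{equation*}
\end{lem}

\begin{proof}
If a stable point $y$ gives a point of $\M^g$, then $gy=cy$ for a unique $c\in G_V$, and $c$ defines a $1$-cocycle of $P$.
Since $P$ permutes the factors of $G_V$ freely, this cocycle is trivial. So $\M^g$ is the quotient of the set of stable solutions in $\BM^g$
by $G_V^P=G_{\ul V}$.
\par
Choose representatives $I_0$ for $I/P$, and let $H_0=\{h\mid h''\in I_0\}$. The components indexed by $I_0$ and $H_0$ identify $\BM^g$ with $\ul\BM$,
equivariantly for $G_{\ul V}\times T$. Every other $x_h$ is a root of unity times the component of its representative.
So the equations (1.2.1) at the vertices of $I_0$ become those of $\ul\Gamma$ for some $\ve$, with $\ve\equiv1$ if $g=\s$.
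The stability conditions agree, because the subspace generated by $a(W)$ is $\s$-stable.
Finally, $P$ permutes freely the summands of each term of $C(y,y)$ for $y\in\BM^\s$. This gives (5.5.1).
\end{proof}

\para
Let $\mathcal P^j$ be the Steenrod powers, with $\mathcal P^j=Sq^{2j}$ if $p=2$. For $f\in\ul{\bar\Lambda}$ of degree $2k$, put
$\St(f)=\sum_j(-1)^{k-j}\mathcal P^jf$. This is the ring homomorphism which replaces each Chern root and each character $\chi$ of $T$ by $\chi^p-\chi$.
\par
We have $BG_V=(BG_{\ul V})^p$, with $P$ permuting the factors. Steenrod's external power ([SE, Chapter VII]) lifts $\prod_{i\in\eta}c_{i,k}$
to a class in $H_P^{2pk}(BG_V)$, whose restriction to $\wh H(BG_{\ul V})=\ul{\bar\Lambda}$ is $\St(c_{\eta,k})$.
Define a ring homomorphism
\[
N:\ul{\bar\Lambda}\to\wh H(BG_V)
\]
by sending $c_{\eta,k}$ to this class, and $\chi$ to $\chi^p-\chi$. We also write $N(f)$ for its image in $\wh H(\M)$.
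If $f$ has degree $2k$, then $N(f)\in\mathcal F_{pk}$. Its class in $\mathcal F_{pk}/\mathcal F_{pk-1}$ is obtained from $f$ by the substitution in Theorem 2.5 (i).

\begin{lem}
Let $U$ be as in Lemma 5.4, and let $f\in\ul{\bar\Lambda}$ be homogeneous. Assume that for each $g$ the image of $f$ in $H_T^*(U^g,\F_p)$ is zero, where $U^g$ is
regarded as a subset of $\ul\M_\ve$. Then $N(f)$ is zero in $\wh H(U)$.
\end{lem}

\begin{proof}
The restriction of $N(f)$ to $U^g$ comes from the class $\St(f)$ for the group $G_{\ul V}\times P\times T$. This group acts on $\BM^g$ through the projection onto
$G_{\ul V}\times T$ with kernel $\langle g\rangle$. Pull-back by this projection fixes the Chern roots, and sends a character $\chi$ to $\chi+j$ for some $j\in\F_p$.
So it fixes $\St(f)$. Thus $N(f)|_{U^g}$ is the pull-back of the class $\St(f)$ on $U^g\subset\ul\M_\ve$.
That class is zero modulo $p$ by the naturality of Steenrod powers. Now apply Lemma 5.4 (i).
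\end{proof}

\para
We prove Theorem 2.5 (i). By Proposition 1.7 (ii), $H_T^*(\ul\M,\F_p)$ is a quotient of $\ul{\bar\Lambda}$.
A homogeneous element $f$ of the kernel vanishes on every $\ul\M_\ve$, by Proposition 1.7 (i). So $N(f)=0$ by Lemma 5.7 with $U=\M$.
Hence $\Phi$ is well defined.
\par
Both sides of the asserted isomorphism are free graded $\bar S$-modules, so we may assume that $T=1$.
By Lemma 5.4 (ii), $\wh H(\M)=H^*(\ul\M,\F_p)$, and $N$ becomes $\St$. This map is bijective, since it is triangular with diagonal entries $\pm1$. We have
\[
\St\bigl(H^{\le2k}(\ul\M,\F_p)\bigr)\subset\mathcal F_{pk}.
\]
By Lemma 5.3 and Theorem 1.6, $\dim\mathcal F_j/\mathcal F_{j-1}$ is the trace of $\s$ on $H^{2j}(\M)$.
By Corollary 1.10, it is zero unless $p\mid j$, and the two sides of the inclusion have the same dimension.
So the inclusion is an equality for every $k$. Passing to the associated graded spaces, we see that $\Phi$ is bijective. Part (i) is proved.

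\section{Stable envelopes}

\para
We prove Theorem 2.5 (ii). We use the notation of 2.2, and apply Section 5 to the torus $T\times A$.
By (3.1.1), the filtration (2.2.1) splits $P$-equivariantly. So (2.2.1) also holds for $\Br M$, with $F$ running over the $P$-stable varieties,
$H_T^*(F)$ replaced by $\Br H_T^*(F)$, and $e_F$ by its image. This image is still monic, of degree $r_F=p\,r_{\ul F}$. Therefore
\par\medskip\noindent
(6.1.1) the map $\Br M\to\Br H^*_{T\times A}(\M)$ is injective, and $\Br(\Stab_\pm)$ is characterized inside $\Br M$ by the conditions (2.2.2).
\par\medskip
Take a homogeneous $\gamma\in H_T^*(\ul F,\F_p)$, and let $m=\ul\Stab_\pm(\gamma)$, of degree $2k$.
We shall show that $\Phi(m)$ lies in $\Br M$ and satisfies (2.2.2) for $\Phi(\gamma)$.
Here $F$ is a quiver variety for the disjoint union of two copies of $\Gamma$. So Section 5 applies to it, and its map $\Phi$ is $\Phi\otimes\Phi$.

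\begin{lem}
We have $\Phi(m)\in\Br M$.
\end{lem}

\begin{proof}
Let $f$ be a homogeneous polynomial representing $m$, and let $U=\M-Z$. For each $g$, the set $U^g$ is the complement of the attracting set in $\ul\M_\ve$.
By (3.4.1), $f$ vanishes on it. By Lemma 5.7, $N(f)$ vanishes on $U$. So $N(f)$ is the image of an element $y\in\wh H(\M,U)$.
\par
By Lemma 5.3 and (6.1.1), the map $\wh H(\M,U)\to\wh H(\M)$ is injective on the associated graded modules.
Since $N(f)\in\mathcal F_{pk}$, we must have $y\in\mathcal F_{pk}$. The class of $y$ modulo $\mathcal F_{pk-1}$ is an element of $\Br M$ with image $\Phi(m)$.
\end{proof}

\begin{lem}
The map $\Phi$ commutes with restriction to each $P$-stable variety $F$. Moreover $\Phi(e_{\ul F})$ is the image of $e_F$.
\end{lem}

\begin{proof}
For any commutative ring $B$ with an action of $P$, the map $x\mapsto\prod_{j}\s^j(x)$ is a ring homomorphism $B\to\Br B$.
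Indeed, the mixed terms in the product for $x+x'$ form free orbits.
The class $c_k(\CV_i)|_F$ is a universal polynomial in $u$ and the Chern classes of $\CV'_i$ and $\CV''_i$. Applying the above homomorphism gives the first assertion.
\par
Let $\tilde e\in\mathcal F_{r_F}\wh H(F)$ be the $P$-equivariant Euler class of the repelling bundle.
Take the repelling part of (5.5.1), and use $\prod_{j\in\F_p}(\chi+j)=\chi^p-\chi$.
We find that $\tilde e$ restricts to $\pm\St(e_{\ul F})$ on $\ul F$. By Lemma 5.4 (ii), $\tilde e=\pm N(f)$, where $f$ represents $e_{\ul F}$.
Taking classes modulo $\mathcal F_{r_F-1}$, we obtain the second assertion up to sign. The sign is $+$ since both sides are monic.
\end{proof}

\para
By Lemma 6.3, $\Phi(m)|_F=e_F\Phi(\gamma)$. Let $F'\ne F$ be $P$-stable. Since $\Phi(u)=u^p$, we have
\[
\deg_u\bigl(\Phi(m)|_{F'}\bigr)\le p\deg_u(m|_{\ul F'})<p\,r_{\ul F'}=r_{F'}.
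\]
By Lemma 6.2 and (6.1.1), it follows that $\Phi(m)=\Br(\Stab_\pm)(\Phi(\gamma))$.
This holds for both signs, so the assertion on $R$-matrices follows from 2.3. Theorem 2.5 is proved.

\begin{thebibliography}{MSZ3}
\bibitem[AP]{AP} C. Allday and V. Puppe, \emph{Cohomological methods in transformation groups}, Cambridge Univ. Press, 1993.
\bibitem[BD]{BD} T. M. Botta and B. Davison, Okounkov's conjecture via BPS Lie algebras, preprint, 2023.
\bibitem[Br]{Br} M. Brou\'e, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, Proc. Amer. Math. Soc. 93 (1985), 401--408.
\bibitem[ES]{ES} G. Ellingsrud and S. A. Str\o mme, Towards the Chow ring of the Hilbert scheme of $\mathbf P^2$, J. Reine Angew. Math. 441 (1993), 33--44.
\bibitem[FSS]{FSS} J. Fuchs, B. Schellekens and C. Schweigert, From Dynkin diagram symmetries to fixed point structures, Comm. Math. Phys. 180 (1996), 39--97.
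\bibitem[Ha]{Ha} T. Hausel, Kac's conjecture from Nakajima quiver varieties, Invent. Math. 181 (2010), 21--37.
\bibitem[HL]{HL} A. Henderson and A. Licata, Diagram automorphisms of quiver varieties, Adv. Math. 267 (2014), 225--276.
\bibitem[Hu]{Hu} J. Hua, Counting representations of quivers over finite fields, J. Algebra 226 (2000), 1011--1033.
\bibitem[K]{K} A. D. King, Moduli of representations of finite-dimensional algebras, Quart. J. Math. 45 (1994), 515--530.
\bibitem[Lo]{Lo} G. Lonergan, Steenrod operators, the Coulomb branch and the Frobenius twist, Compos. Math. 157 (2021).
\bibitem[L]{L} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[MSZ1]{MSZ1} Y. Ma, T. Shoji and Z. Zhou, Diagram automorphisms and canonical bases for quantized enveloping algebras, arXiv:2108.06673.
\bibitem[MSZ2]{MSZ2} Y. Ma, T. Shoji and Z. Zhou, Diagram automorphisms and canonical bases for quantum affine algebras, II, arXiv:2202.00844.
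\bibitem[MSZ3]{MSZ3} Y. Ma, T. Shoji and Z. Zhou, Foldings of KLR algebras, arXiv:2210.10279.
\bibitem[MO]{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).
\bibitem[MN]{MN} K. McGerty and T. Nevins, Kirwan surjectivity for quiver varieties, Invent. Math. 212 (2018), 161--187.
\bibitem[Mo]{Mo} S. Mozgovoy, Motivic Donaldson--Thomas invariants and McKay correspondence, preprint, 2011.
\bibitem[N1]{N1} H. Nakajima, Quiver varieties and Kac--Moody algebras, Duke Math. J. 91 (1998), 515--560.
\bibitem[N2]{N2} H. Nakajima, Quiver varieties and finite dimensional representations of quantum affine algebras, J. Amer. Math. Soc. 14 (2001), 145--238.
\bibitem[NW]{NW} A. Negu\c t and K. Wang, Folding shuffle algebras and twisted $q$-characters, arXiv:2606.02471.
\bibitem[Sa]{Sa} Y. Saito, Crystal bases and quiver varieties, Math. Ann. 324 (2002), 675--688.
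\bibitem[SV]{SV} O. Schiffmann and E. Vasserot, Cohomological Hall algebras of quivers and Yangians, preprint, 2023.
\bibitem[SZ]{SZ} T. Shoji and Z. Zhou, Diagram automorphisms and quantum groups, arXiv:1810.04378.
\bibitem[SE]{SE} N. E. Steenrod and D. B. A. Epstein, \emph{Cohomology operations}, Ann. of Math. Studies 50, 1962.
\bibitem[T]{T} D. Treumann, Smith theory and geometric Hecke algebras, Math. Ann. 375 (2019), 595--628.
\end{thebibliography}

\end{document}
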